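# The dynamic exponent of the critical Potts model in and far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat-bath dynamics of the two-dimensional three-state Potts model is studied rigorously at the critical point. With the slowest boundary condition, the time needed to relax from the worst initial state is shown to equal the equilibrium relaxation time up to a power of $\log L$. The two times therefore have the same exponent $z$. This exponent also bounds the free energy, the magnetization and the autocorrelation at short times. For the quench from high temperature, the dynamic exponent of the free energy, if it exists, lies between $2$ and $z$.

---

Critical scaling is not confined to equilibrium. Janssen, Schaub and Schmittmann [1] predicted that after a quench from high temperature a small initial magnetization first increases,

$$M(t)\sim m_0\,t^{\theta}, \tag{1}$$

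and that time is converted into length by the same exponent $z$ as in equilibrium. The increase lasts until $t_0\sim m_0^{-z/x_0}$, where $x_0=\theta z+\beta/\nu$ [2]. Schülke and Zheng [3] tested this picture by simulating the three-state Potts model. Combining (1) with the autocorrelation $A(t)\sim t^{-2/z+\theta}$, they found $\theta=0.0815(27)$ and $z=2.1983(81)$. Later simulations gave $\theta=0.075(3)$ [4] and, in equilibrium, $z=2.17(1)$ [5]. The method rests on the assumption that no new dynamic exponent $z$ appears far from equilibrium.

Rigorous knowledge is much thinner. The equilibrium relaxation time on a lattice of size $L$ lies between two powers of $L$ [6,7], and its exponent is at least $2$ [8]. The general bounds for an arbitrary initial state lose a factor of the volume [9], which leaves the non-equilibrium exponent anywhere between $z$ and $z+2$. The logarithmic Sobolev inequality avoids this loss when the spectral gap is uniformly positive [10], and for the Ising model on trees [11]. For Ising ferromagnets its constant has also been bounded through the susceptibility [12]. We know of no such comparison with the gap for the critical Potts model.

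In this letter we remove the factor of the volume, without assuming scaling or monotonicity of the spin dynamics. The idea is that at criticality a block carries only a bounded amount of entropy beyond that of its sub-blocks. A bounded amount of entropy decays at the equilibrium rate.

We take $q=3$; the proofs also apply to $q=2$. A configuration has weight

$$\exp\Big(J\sum_{\langle xy\rangle}\delta_{\sigma_x,\sigma_y}\Big),\qquad J=\log(1+\sqrt q).$$

A *box* is a product $\Lambda=I\times K$, each factor being an interval or a cycle of even length. Every bond leaving $\Lambda$ either ends on a frozen spin or is deleted. Periodic, free and fixed boundary conditions are thus all included.

Let $\pi$ be the Gibbs measure and $E_U$ the conditional expectation given the spins outside $U$. Put

$$\mathrm{Var}_Uf=\pi[(f-E_Uf)^2],\qquad \mathrm{Ent}_U\rho=\pi\Big[\rho\log\frac{\rho}{E_U\rho}\Big],\qquad \mathcal E(f)=\sum_x\mathrm{Var}_xf,$$

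and drop the subscript when $U=\Lambda$. Time is counted in heat-bath sweeps, which update the even and then the odd sites. One sweep acts on functions as $P=E_eE_o$. We write $H(\mu|\pi)$ for relative entropy and $H(t)$ for its value after $t$ sweeps. This is the excess free energy in units of the temperature. The constants $c,C>0$ may change from line to line.

Let $\tau(L)$ and $\gamma(L)$ be the smallest constants such that

$$\mathrm{Var}f\le\tau(L)\,\mathcal E(f),\qquad \mathrm{Ent}f^2\le\gamma(L)\,\mathcal E(f)$$

in every box with sides at most $L$. Thus $\tau(L)\ge1$ is the largest equilibrium relaxation time, and $\gamma(L)$ is the logarithmic Sobolev constant. Let $t_{\rm mix}(L)$ be the number of sweeps after which every initial state in every such box is within total variation distance $1/4$ of $\pi$.

**Theorem 1.** *For all $L\ge2$,*

$$2\tau(L)\le\gamma(L)\le C\tau(L)\log^2L,\qquad c\,\tau(L)\le t_{\rm mix}(L)\le C\tau(L)\log^3L .$$

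*For infinitely many $L$ these bounds hold without the logarithms. If $\tau(L)=O(L^z)$, then $\gamma(L)$ and $t_{\rm mix}(L)$ are also $O(L^z)$.*

The three times therefore have the same upper and lower exponents. If one of them is $L^{z+o(1)}$, so are the other two.

To describe short times, put $\ell_j=\lceil2^{-j}\ell\rceil$ and $T(\ell)=\sum_{j=0}^{\lceil\log_2\ell\rceil}\gamma(\ell_j)$.

**Theorem 2.** *The time $T$ obeys all the bounds stated for $t_{\rm mix}$. In every box with sides at most $L$, from every initial state, and for $2\le\ell\le L$,*

$$H(t)\le C(L/\ell)^2\qquad\text{when } t\ge C\,T(\ell).$$

In the quench of [3] the lattice is periodic. We take the initial spins independent and identically distributed, with any $m_0$. Put $h(t)=\limsup_{L\to\infty}H(t)/L^2$.

**Theorem 3.** *For every such quench, $\sum_j j^4\,2^j\,h(2^j)=\infty$. In particular, $h(t)\ge 1/(t\log^6t)$ for arbitrarily large $t$.*

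If $\tau(L)=L^{z+o(1)}$ and $h(t)=t^{-2/z_0+o(1)}$, Theorems 2 and 3 give

$$2\le z_0\le z. \tag{2}$$

We begin the proofs with the statics. In the Fortuin–Kasteleyn representation we use the FKG inequality and the following crossing estimate [13]. At the critical point with $1\le q<4$, a rectangle of given aspect ratio is crossed in a prescribed direction by an open path with probability at least $c$. This holds uniformly in its size and in the boundary condition on the rectangle itself. The same is true of dual paths.

**Lemma 1.** *Mark one column of a box $I\times K$, with $I$ an interval. Suppose that one end of the box is separated from the marked column by $w\ge0$ columns. Changing the frozen spins at that end changes the probability of any configuration of the marked column by at most a factor $e^{D}$, where $D=C(1+|K|/(w+1))$.*

*Proof.* Let $Z(a,b)$ be the partition function of the strip of $w$ columns, given the spins $a$ at the end and $b$ on the marked column. It suffices to find functions $u,v$ such that

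$$0\le\log Z(a,b)-u(a)-v(b)\le D/2, \tag{3}$$

because $u(a)$ cancels on normalization. Changing $a$ alters $\log Z$ by at most $J|K|$. This settles the cases $w\le10$ and $|K|\le10$.

Otherwise let $\phi$ be the wired random-cluster measure of the strip. The bond configuration $\omega$ of the Potts model has the law $\phi$ conditioned on a decreasing event: deleted bonds are closed, and no open path joins frozen spins of different colours.

As in [6,7], we reveal $\omega$ and $\bar\omega\sim\phi$ bond by bond, using common uniform random numbers. By FKG and monotonicity in the boundary condition, $\omega\le\bar\omega$ on the revealed bonds. Starting from the two ends, we explore the set $\mathcal C$ of sites joined to an end by an $\bar\omega$-open path within the strip. We stop when all bonds touching $\mathcal C$ or the ends have been revealed.

The law of $\mathcal C$ does not depend on $a,b$. The bonds that join the rest of the strip to $\mathcal C$ or to the ends are closed. The remaining spins therefore follow a Potts measure that does not involve $a,b$ either.

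The set $\mathcal C$ misses the middle column if a dual path runs the whole length of the strip on each side of it. If $K$ is a cycle, these paths are circuits. They can be glued from $O(1+|K|/w)$ rectangle crossings. By FKG, $\mathcal C$ thus misses the middle column with probability $p\ge e^{-C(1+|K|/w)}$. Hence there is a law $\kappa$ for the spins $y$ of that column such that

$$\pi^{a,b}(y)\ge p\,\kappa(y)\qquad\text{for all }a,b,y. \tag{4}$$

Splitting the strip at this column gives $Z(a,b)\,\pi^{a,b}(y)=Z_1(a,y)Z_2(y,b)$. Take logarithms and average over $y$ with $\kappa$:

$$\log Z(a,b)=\kappa[\log Z_1(a,\cdot)]+\kappa[\log Z_2(\cdot,b)]-\kappa[\log\kappa]+H(\kappa|\pi^{a,b}).$$

By (4) the last term lies between $0$ and $\log(1/p)$. This proves (3). ∎

Next we cut a box into blocks. Overlapping cuts with random positions are familiar from the high-temperature theory [14], where the influence across the overlap is small. Here that influence is only bounded, and we pay for it with an additive term.

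**Lemma 2.** *Let $8\le\ell\le L$ and $0<\delta\le1$. In every box with sides at most $L$,*

$$\mathrm{Ent}f^2\le(1+\delta)\,\gamma(\ell)\,\mathcal E(f)+\frac C\delta\Big(\frac L\ell\Big)^2\pi(f^2). \tag{5}$$

*Proof.* Normalize $\rho=f^2$ so that $\mu=\rho\pi$ is a probability measure. Suppose $|I|>\ell$. If $I$ is an interval, mark every $(\ell+1)$-th column, with a uniformly random shift. If $I$ is a cycle, mark $\lceil|I|/(\ell+1)\rceil$ columns as evenly as possible and rotate them uniformly. There are then $k\le2L/\ell$ marks, with spacings between $\ell/2$ and $\ell+1$. Each column is marked with probability at most $2/\ell$.

Let $W$ be the union of the marked columns. Let $B$ be the set of sites within $w=\lfloor\delta\ell/12\rfloor$ columns of $W$. It consists of disjoint, non-adjacent strips.

Apply Lemma 1 at each end of a strip that lies inside $\Lambda$; the other ends carry fixed boundary conditions. Since $\pi(\sigma_W)$ is an average of conditional probabilities, we obtain

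$$\pi(\sigma_W\,|\,\sigma_{B^c})\le e^{2kD}\,\pi(\sigma_W).$$

Relative entropy decreases under taking marginals and is convex. Therefore

$$\mathrm{Ent}_B\rho\ge\mu\Big[H\big(\mu_W(\cdot|\sigma_{B^c})\,\big|\,\pi_W(\cdot|\sigma_{B^c})\big)\Big]\ge H(\mu_W|\pi_W)-2kD .$$

The chain rule gives $\mathrm{Ent}\,\rho=\mathrm{Ent}_{W^c}\rho+H(\mu_W|\pi_W)$. Thus

$$\mathrm{Ent}\,\rho\le\mathrm{Ent}_{W^c}\rho+\mathrm{Ent}_B\rho+2kD. \tag{6}$$

The components of $W^c$ are conditionally independent, and so are those of $B$. By tensorization, each entropy on the right of (6) is at most the sum over its components. There are at most $CL/\ell$ components, each a box of width at most $\ell$. A given site belongs to two of them with probability at most $4w/\ell\le\delta/3$.

Say that a box has constants $(\gamma',D')$ if $\mathrm{Ent}f^2\le\gamma'\mathcal E(f)+D'\pi(f^2)$ for all $f$ and all boundary conditions. If the components have constants $(\gamma',D')$, averaging (6) over the marks shows that $\Lambda$ has constants

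$$\Big((1+\delta/3)\,\gamma',\ \ C\,\frac L\ell\,\Big(D'+1+\frac{|K|}{\delta\ell}\Big)\Big). \tag{7}$$

Apply (7) first in the other direction, to a box of width at most $\ell$. Its components have constants $(\gamma(\ell),0)$, so this box has constants $\big((1+\delta/3)\gamma(\ell),\,CL/(\delta\ell)\big)$. A second application gives (5), since $(1+\delta/3)^2\le1+\delta$. A direction whose length is already at most $\ell$ is left uncut. ∎

The additive term is removed by the inequality of Rothaus [15],

$$\mathrm{Ent}f^2\le\mathrm{Ent}(f-\pi f)^2+2\,\mathrm{Var}f.$$

Apply (5) to $f-\pi f$ with $\ell=\lceil L/2\rceil$, and use the definition of $\tau$:

$$\gamma(L)\le(1+\delta)\,\gamma(\lceil L/2\rceil)+C\delta^{-1}\tau(L).$$

Sizes $L<16$ are absorbed in the constant. With $L_j=\lceil2^{-j}L\rceil$ and $n=\lceil\log_2L\rceil$, iteration and then summation give

$$\gamma(L)\le\frac C\delta\sum_{j=0}^n(1+\delta)^j\tau(L_j),\qquad T(L)\le\frac C{\delta^2}\sum_{j=0}^n(1+\delta)^j\tau(L_j). \tag{8}$$

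Three choices of $\delta$ yield the three upper bounds on $\gamma$ and $T$.

- Taking $\delta=1/n$ gives $\gamma\le Cn^2\tau$ and $T\le Cn^3\tau$, because $\tau$ is nondecreasing.
- If $\tau(L)=O(L^z)$, take $1+\delta<2^z$. Both sums are then $O(L^z)$.
- By [6,7], the sequence $2^{-bn}\tau(2^n)$ is unbounded for some $b>0$. At each of its infinitely many records, $\tau(2^{n-j})\le2^{-bj}\tau(2^n)$ for all $j\le n$. Taking $1+\delta<2^b$ gives $\gamma,T\le C\tau$ at $L=2^n$.

The bound $2\tau\le\gamma$ is standard [9], and $\gamma\le T$ holds by definition.

We now turn to the time evolution. For updates at random times one has $dH/dt\le-4\,\mathcal E(\sqrt\rho)$, where $\rho$ is the density relative to $\pi$. The next lemma is the counterpart for sweeps; see [16] for related estimates.

**Lemma 3.** *If a density $\rho$ depends only on the even spins and $\rho'=E_e\rho$, then*

$$\mathcal E(\sqrt{\rho'})\le C\,(\mathrm{Ent}\,\rho-\mathrm{Ent}\,\rho').$$

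*The same holds with even and odd exchanged.*

*Proof.* Given the odd spins, the even spins have a product law $Q$. Put $\tilde Q=\rho Q/\rho'$. Changing one odd spin $y$ multiplies $Q$ by a bounded function $R$ of the neighbours $N(y)$ of $y$, with $Q[R]=1$. It therefore multiplies $\rho'$ by $\tilde Q[R]$.

By $|\sqrt x-1|\le|x-1|$ and Pinsker's inequality, the squared change of $\sqrt{\rho'}$ is at most

$$\rho'\,(\tilde Q[R]-Q[R])^2\le C\rho'\,H(\tilde Q_{N(y)}|Q_{N(y)}).$$

The sets $N(y)$ split into a bounded number of families of disjoint sets. Relative entropy with respect to a product measure is superadditive, so the sum over $y$ is at most $C\rho'H(\tilde Q|Q)$. Finally,

$$\pi[\rho'H(\tilde Q|Q)]=\mathrm{Ent}_e\rho=\mathrm{Ent}\,\rho-\mathrm{Ent}\,\rho'. \qquad ∎$$

Let $H_k$ be the relative entropy after $k\ge1$ half-sweeps. Lemma 3 and (5) with $\delta=1$ give, for $\ell\ge8$,

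$$H_{k+1}-D_\ell\le\frac{H_k-D_\ell}{1+c/\gamma(\ell)},\qquad D_\ell=C_0(L/\ell)^2. \tag{9}$$

Initially $H\le\log(1/\min\pi)\le CL^2$, which is the assertion of Theorem 2 for $\ell<16$. Since $D_{\ell_{j+1}}\le4D_{\ell_j}$, inequality (9) lowers the entropy from $2D_{\ell_{j+1}}$ to $2D_{\ell_j}$ within $C\gamma(\ell_j)$ sweeps. Summing these times from the smallest scale upwards proves Theorem 2.

For $\ell=L$ we reach $H\le C$ after $CT(L)$ sweeps. By the definition of $\gamma(L)$, inequality (9) also holds with $\ell=L$ and zero in place of $D_\ell$. Another $C\gamma(L)$ sweeps therefore give $H\le1/8$. By Pinsker's inequality, $t_{\rm mix}(L)\le CT(L)$.

For the lower bound we may assume $\tau=\tau(L)\ge8$. Choose a box and a function with $\pi f=0$, $\|f\|_2=1$ and $\mathcal E(f)=1/\tau$. The Efron–Stein inequality on each sublattice gives

$$\|f-E_ef\|_2^2+\|f-E_of\|_2^2\le1/\tau.$$

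Hence $g=E_ef$ satisfies $\|g\|_2^2\ge1-1/\tau$ and $\|g-E_og\|_2^2\le2/\tau$. It follows that $E_eE_oE_e$ has an eigenfunction of mean zero with eigenvalue $\lambda\ge1-4/\tau$. This function is fixed by $E_e$, so it is also an eigenfunction of $P$. Some initial state is therefore at distance at least $\lambda^t/2$ from $\pi$ at time $t$. Thus $t_{\rm mix}\ge c\tau$, and Theorem 1 is proved.

We next consider the observables of [3] on the periodic lattice with $N=L^2$ sites:

$$M(t)=\frac1N\sum_x\langle s_x(t)\rangle,\qquad s_x=\frac{q\,\delta_{\sigma_x,1}-1}{q-1},\qquad A(t)=\frac1N\sum_x\Big\langle\delta_{\sigma_x(0),\sigma_x(t)}-\frac1q\Big\rangle .$$

Let $\xi(t)$ be the largest $\ell$ with $CT(\ell)\le t$, and suppose $\xi(t)\le L$. Theorem 2 says that $H(t)/N\le C\xi(t)^{-2}$. If $z$ exists, then $\xi(t)=t^{1/z+o(1)}$.

Let $\mu_t$ be the law at time $t$, and let $V$ be a square of side $r\le L/2$. Denote by $H_V(t)$ the relative entropy of $\mu_t$ in $V$, given the spins on the outer boundary $\partial V$, with respect to the Gibbs measure with that boundary. It is averaged over the boundary spins.

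The law $\mu_t$ is invariant under even translations. Place $cN/r^2$ even translates of $V$ so that they are disjoint and non-adjacent. Given all other spins, $\pi$ is a product over these squares. Superadditivity and convexity yield

$$H_V(t)\le Cr^2H(t)/N. \tag{10}$$

Squares much smaller than $\xi(t)$ are thus in equilibrium with their boundaries, up to an error $Cr/\xi(t)$ in total variation.

For the magnetization, let $F_k$ be the equilibrium mean of $s_x$ in the square of radius $2^k$ around $x$, as a function of the boundary spins. Put $F_{-1}=s_x$. The wired one-arm probability bounds $|F_k|$, so $|F_k|\le C2^{-\alpha k}$ for some $0<\alpha<1$ by the crossing estimate. The one-arm exponent is now known to be $\beta/\nu=2/15$ for $q=3$ (see [17, Eq. (7)] and the references there). Every $\alpha<\beta/\nu$ is therefore admissible.

The equilibrium mean of $F_k$ in the next square is $F_{k+1}$. By (10) and Pinsker's inequality,

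$$|\mu_t[F_k]-\mu_t[F_{k+1}]|\le C\,2^{(1-\alpha)k}/\xi(t).$$

Summing until $2^k$ is of order $\xi(t)$ gives, for every $m_0$,

$$|M(t)|\le C_\alpha\,\xi(t)^{-\alpha}\qquad(\alpha<\beta/\nu). \tag{11}$$

If $z$ exists and $x_0>0$, the increase (1) must therefore end by the time $m_0^{-z/x_0+o(1)}$. This is the scale $t_0$ of [2], obtained here as an upper bound.

For the autocorrelation take $m_0=0$. Theorem 2 holds for each initial configuration separately. The joint law of $\sigma(0)$ and $\sigma(t)$ thus has entropy at most $CN\xi^{-2}$ relative to the product of the uniform law and $\pi$. Under that product, the summands in $A(t)$ are independent and centred. Hoeffding's lemma and the entropy inequality give $\lambda A\le C\xi^{-2}+\lambda^2/8$ for all real $\lambda$. Hence

$$|A(t)|\le C/\xi(t). \tag{12}$$

In the notation of [3] this reads $\theta\le1/z$. It is a version of the Fisher–Huse bound [18], with the equilibrium $z$.

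Finally we prove Theorem 3. We show that correlations spread at most diffusively if the free energy is too small. The argument is close in spirit to the coarsening bounds of Kohn and Otto [19]. At a fixed time, the law of finitely many spins is the same for all large $L$. We may therefore work on $\mathbb Z^2$, where (10) becomes $H_V(t)\le Cr^2h(t)$.

First, a small free energy forces correlations at large distances. Take two squares $U_1,U_2$ of side $r$, side by side at distance $r$. Let $G_i$ be the value of $s$ on the lowest open left-right crossing of $U_i$, and put $G_i=0$ if there is none. Given the spins, the bonds are independent. So $f_i=\langle G_i\,|\,\sigma\rangle$ depends only on the spins in $U_i$, and $|f_i|\le1$.

Let $V$ be a square of side $mr$ centred between $U_1$ and $U_2$. With a free boundary on $V$, the $f_i$ have mean zero. The mean of $f_1f_2$ is $1/(q-1)$ times the probability that both crossings exist and belong to one cluster. This event occurs if each $U_i$ is crossed vertically and the smallest rectangle containing both is crossed horizontally. The covariance is therefore at least some $c_0>0$.

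For large $m$, a dual circuit separates $U_1\cup U_2$ from $\partial V$ with probability close to one, even under the wired measure. By the exploration used in Lemma 1, the law of the spins in $U_1\cup U_2$ is then nearly the same for all boundary conditions. Fix such an $m$. Pinsker's inequality gives $c_1>0$ such that

$$\mathrm{Cov}_{\mu_t}(f_1,f_2)\ge c_0/2\qquad\text{whenever }r^2h(t)\le c_1. \tag{13}$$

Second, we bound the spreading. Let $P_U$ be the sweep restricted to $U$, and let $X^u$ be the set of sites within sup-distance $u$ of $X$. Let $|\varphi|\le1$ depend only on a set $X$ of diameter at most $4r$. Consider

$$\Delta=P_{X^{2u}}^t\varphi-P_{X^u}^t\varphi.$$

Choose a square $V\supset X^{2u}$ of side at most $C(r+u)$. For every boundary condition on $V$,

$$\|\Delta\|_{L^2(\pi_V)}\le Ce^{-cu^2/t}. \tag{14}$$

This follows by the Chebyshev argument of [20]. Write $P_U^t=S_U^{t-1}P_U$, where $S_U=E_{e\cap U}E_{o\cap U}E_{e\cap U}$ is a self-adjoint contraction. On $[-1,1]$, the power $x^{t-1}$ is within $2e^{-k^2/2t}$ of a polynomial of degree $k$. Take $k=\lfloor(u-2)/3\rfloor$; bounded values of $u$ are covered by the constant in (14). After this replacement at most $u$ half-sweeps act on $\varphi$, and each extends its support by one site. The result is the same for $U=X^u$ and $U=X^{2u}$, which proves (14).

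Since $|\Delta|\le2$, inequality (14) with $\lambda=cu^2/(4t)$ gives

$$\pi_V[e^{\lambda|\Delta|}]\le1+\lambda e^{2\lambda}\pi_V|\Delta|\le C.$$

The entropy inequality, conditioned on $\partial V$ and then averaged, yields

$$\mu_t|\Delta|\le C\,\frac t{u^2}\,\big((r+u)^2h(t)+1\big).$$

For $u\ge2t$ the restriction to $X^u$ has no effect. Summing over $u=w,2w,4w,\dots$ below $2t$, for an integer $w\ge1$, we find

$$\mu_t\big|P^t\varphi-P_{X^w}^t\varphi\big|\le C\Big(\frac{r^2\,t\,h(t)}{w^2}+t\,h(t)\log(2t)+\frac t{w^2}\Big). \tag{15}$$

Now suppose that $\varepsilon_j=j^42^jh(2^j)$ is summable. Fix large constants $m'$ and $j_0\ge2$. For large $n$ put $r=\lceil m'n^22^{n/2}\rceil$. Then $r^2h(2^n)=O(\varepsilon_n)\to0$, so (13) applies at time $2^n$.

We follow $f_1$ and $f_2$ backwards from time $2^n$ to time $2^{j_0}$. In the step from $2^{j+1}$ to $2^j$, apply $2^j$ sweeps restricted to the $w_j$-neighbourhoods of their current supports, with $w_j=\lfloor r/(10j^2)\rfloor$. The supports grow by at most $\sum_j(w_j+1)\le r/4$ in total. They stay separated, so the restricted sweeps factorize on the product of the two functions.

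Apply (15) to each function and to their product. The covariance changes over all the steps by at most

$$C\sum_{j=j_0}^{n-1}\Big(\varepsilon_j+\frac{j^42^j}{r^2}\Big)\le C\sum_{j\ge j_0}\varepsilon_j+\frac C{m'^2}.$$

This is less than $c_0/2$ if $j_0$ and $m'$ are large enough. At time $2^{j_0}$, sets of spins farther apart than $4\cdot2^{j_0}$ are independent. For large $n$ the covariance at that time is therefore zero. This contradicts (13) and proves Theorem 3.

In conclusion, relaxation from the worst initial state and relaxation in equilibrium have the same dynamic exponent in the critical three-state Potts model. The previous window from $z$ to $z+2$ is closed. For the high-temperature quench, (2) and the value $z\approx2.2$ of [3] confine the decay exponent of the free energy to the range from about $0.91$ to $1$.

We have not computed $\theta$ or $z$, nor proved that they exist. Our $\tau$ is a maximum over boundary conditions, and we have not shown that periodic ones alone give the same exponent. Whether $z_0=z$ for the high-temperature state itself also remains open.
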